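\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{claim}{Claim}

\DeclareMathOperator{\sat}{sat}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Berge}{\textup{Berge-}}

\title{Linearity of Berge Saturation for Arbitrary Families of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a family of graphs $\cF$, let $\sat_k(n,\Berge\cF)$ be the smallest number of hyperedges in a maximal $k$-uniform hypergraph on $n$ vertices with no Berge copy of a member of $\cF$. English, Gordon, Graber, Methuku and Sullivan conjectured that this number is $O(n)$ for every fixed $k$ and every finite family $\cF$. The case of a single graph was recently settled by Xie. We prove the full conjecture in a stronger form: for every family $\cF$, finite or infinite, there is a constant $C$ such that $\sat_k(n,\Berge\cF)\le Cn/k$ for all $n\ge k\ge2$. The dependence on both $n$ and $k$ is optimal. We also prove the conjecture of English, Gerbner, Methuku and Tait on Berge copies of $r$-uniform hypergraphs when the vertex cover number is at least $k-r+3$.
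\end{abstract}

\section{Introduction}

Let $\cF$ be a family of graphs. A graph is \emph{$\cF$-saturated} if it is edge-maximal among the $\cF$-free graphs on its vertex set, and the \emph{saturation number} $\sat(n,\cF)$ is the smallest size of such a graph on $n$ vertices. This parameter goes back to Erd\H{o}s, Hajnal and Moon \cite{EHM}. K\'aszonyi and Tuza \cite{KT} proved that it is always $O(n)$. The same definitions make sense for $k$-uniform hypergraphs, where Pikhurko \cite{P} obtained the bound $O(n^{k-1})$ for every finite forbidden family.

Following Gerbner and Palmer \cite{GP}, a hypergraph $H$ \emph{contains a Berge-$F$} if the graph $F$ can be placed on vertices of $H$ so that there is an injection $\phi:E(F)\to E(H)$ with $e\subseteq\phi(e)$ for every edge $e$. If this fails for every $F\in\cF$, then $H$ is \emph{Berge-$\cF$-free}. An edge-maximal Berge-$\cF$-free $k$-uniform hypergraph is \emph{Berge-$\cF$-saturated}, and $\sat_k(n,\Berge\cF)$ is the smallest size of one on $n$ vertices.

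English, Gordon, Graber, Methuku and Sullivan \cite[Conjecture 6.3]{EGGMS} conjectured that $\sat_k(n,\Berge\cF)=O(n)$ for every fixed $k$ and every finite family of graphs $\cF$. Later work has concentrated on a single forbidden graph $F$. English, Gerbner, Methuku and Tait \cite{EGMT} proved the linear bound for all $F$ when $3\le k\le5$, and for all $k$ smaller than the vertex cover number of $F$. Further classes of graphs were handled by Gerbner, Patk\'os, Tuza and Vizer \cite{GPTV} and by English, Kritschgau, Nahvi and Sprangel \cite{EKNS}. Recently Xie \cite{X} completed the single-graph case, with a constant depending on $F$ and $k$.

The conjecture for families does not follow from this, since a Berge-$F$-saturated hypergraph may contain Berge copies of the other members of $\cF$. The construction in \cite{X} avoids a Berge-$F$ because it has too few vertices above a degree threshold chosen for $F$, and this count need not exclude a second graph. Our main theorem proves the conjecture. It also removes the finiteness hypothesis and gives the correct dependence on the uniformity.

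\begin{theorem}\label{thm:main}
For every family of graphs $\cF$, finite or infinite, there is a constant $C=C(\cF)$ such that for all $n\ge k\ge2$,
\[
\sat_k(n,\Berge\cF)\le C\,\frac nk.
\]
\end{theorem}

This is best possible up to the value of $C$. A $k$-uniform hypergraph with fewer than $\lfloor n/k\rfloor$ hyperedges has $k$ isolated vertices, and a hyperedge added on these can only represent a $K_2$ component of a forbidden graph. So if no member of $\cF$ has such a component, then $\sat_k(n,\Berge\cF)=\Theta(n/k)$, with implied constants independent of $k$.

It was further conjectured in \cite[Conjecture 3.1]{EGMT} that $\sat_k(n,\Berge F)=O(n^{r-1})$ for every $r$-uniform hypergraph $F$ and every $k>r\ge3$, where Berge copies are defined as for graphs. We do not settle this second conjecture, but we prove it in the following range.

\begin{theorem}\label{thm:hyper}
Let $2\le r<k$, and let $\cF$ be a finite family of $r$-uniform hypergraphs, each with vertex cover number at least $k-r+3$. Then
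\[
\sat_k(n,\Berge\cF)=O(n^{r-1}).
\]
\end{theorem}

\subsection{Definitions, notation, and organization}

Graphs and hypergraphs are finite and simple, and the \emph{null graph} is the graph without vertices. Forbidden families are nonempty, and each of their members has at least one edge and, as in \cite{EGMT}, no isolated vertices. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$. The \emph{vertex cover number} is the least size of a set of vertices meeting every edge. For a vertex set $X$, we obtain $G-X$ by deleting $X$ and all edges that meet it.

The vertices on which $F$ is placed in a Berge-$F$ are its \emph{core vertices}. The $k$-uniform \emph{expansion} $G^+$ of a graph $G$ is formed by adding $k-2$ new vertices to each edge, using disjoint sets for different edges. For graphs $G,T$ and a set $A\subseteq V(G)$, let $G\vee_A T$ be the disjoint union of $G$ and $T$ together with all edges between $A$ and $V(T)$. We write $\overline{K_t}$ for the edgeless graph on $t$ vertices.

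\vspace{2mm}

\textbf{Organization of the paper:} Section \ref{sec:main} contains the proof of Theorem \ref{thm:main}. Forbidden hypergraphs and Theorem \ref{thm:hyper} are treated in Section \ref{sec:hyper}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Proof Sketch}

As in \cite{EGMT} and \cite{X}, we look for a sparse Berge-$\cF$-free hypergraph all of whose Berge-$\cF$-free extensions are sparse. Construction \ref{con:H} consists of the expansion of a fixed graph $G$ and many disjoint blocks of $k-1$ vertices, each forming a hyperedge with every vertex of a set $A\subseteq V(G)$. If $G\vee_A T$ contains a forbidden graph for some tree $T$, then only $O(n/k)$ hyperedges can be added to it.

The main new step is the choice of $G$ and $A$. Each block meets only $|A|$ hyperedges, so it meets at most $|A|$ edges of any graph that has a Berge copy in the construction. On the other hand, a connected set of at least two vertices has strictly fewer outside neighbors than it has incident edges. These two facts allow an induction on the number of incident edges, which shows that if no choice of $G$ and $A$ works, then no graph is forbidden at all. The resulting choice does not depend on $k$.

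\subsection{Proof}

The following construction has the form of \cite[Construction 3.1]{X}, with singletons as the attaching sets. That construction is in turn based on \cite[Construction 2.1]{EGMT}. In those papers $G$ is an induced subgraph of the forbidden graph, whereas here it is arbitrary.

\begin{construction}\label{con:H}
Let $G$ be a graph, let $A\subseteq V(G)$, let $k\ge2$ and let $n\ge v(G)+(k-2)e(G)$. Place a copy of $G^+$ in a set $V$ of $n$ vertices. From the remaining vertices choose as many disjoint $(k-1)$-sets as possible, and call them \emph{blocks}. Add the hyperedge $B\cup\{a\}$ for every block $B$ and every $a\in A$. Denote the resulting hypergraph on $V$ by $H_k(n,G,A)$.
\end{construction}

We first bound the size of its extensions. To do so uniformly in $k$, we need a version of the standard count of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}.

\begin{lemma}\label{lem:local}
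Let $F$ be a graph with at least one edge and let $c$ be a positive integer. There are integers $k_0\ge2$ and $M$ with the following property. For $k\ge2$, put
\[
\ell=\begin{cases}k&\text{if }k<k_0,\\ \lceil k/2\rceil&\text{if }k\ge k_0.\end{cases}
\]
If $H$ is a Berge-$F$-free $k$-uniform hypergraph and $W$ is a set of at most $ck$ vertices, then at most $M$ hyperedges of $H$ have $\ell$ or more vertices in $W$.
\end{lemma}

\begin{proof}
Let $p=v(F)$, $q=e(F)$, $m=4cq$, $k_0=4p\binom mq$ and $M=2^{ck_0}$. Note that $M\ge m$. If $k<k_0$, the hyperedges in question are subsets of $W$, so there are at most $M$ of them.

Let $k\ge k_0$, and suppose that $m$ hyperedges each have at least $k/2$ vertices in $W$. They have at least $mk/2$ incidences with $W$. The vertices of $W$ that lie in fewer than $q$ of them account for at most $cqk=mk/4$ incidences. Hence at least $k/4\ge p\binom mq$ vertices lie in $q$ or more of these hyperedges, and some $p$ vertices lie in the same $q$ hyperedges. This gives a Berge-$F$, a contradiction.
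\end{proof}

The next lemma refines the degeneracy argument of \cite[Lemma 2.2]{EGMT}. We gain the factor $1/k$ by keeping a hyperedge, when $k$ is large, until more than half of its vertices have been deleted.

\begin{lemma}\label{lem:extend}
Let $G$ be a graph, $A\subseteq V(G)$ and $T$ a tree, and suppose that $G\vee_A T$ contains some $F\in\cF$. If $H_k(n,G,A)$ is Berge-$\cF$-free whenever it is defined, then there is a constant $C$ such that $\sat_k(n,\Berge\cF)\le Cn/k$ for all $n\ge k\ge2$.
\end{lemma}

\begin{proof}
Let $t=v(T)$ and $c=v(G)+e(G)+t$, and take $k_0$, $M$ and $\ell$ from Lemma \ref{lem:local}. If $n\le ck$, then applying that lemma to the whole vertex set shows that every Berge-$\cF$-saturated hypergraph has at most $M\le Mn/k$ hyperedges.

Now let $n>ck$, so that $H_0=H_k(n,G,A)$ is defined. Extend $H_0$ to a Berge-$\cF$-saturated hypergraph $H$ on $V$, and let $H'$ consist of the added hyperedges. Let $U$ be the set of vertices in no block. Then
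\[
|U|\le (v(G)+e(G)+1)k
\qquad\text{and}\qquad
e(H_0)\le e(G)+\frac{|A|n}{k-1}\le (e(G)+2|A|)\frac nk.
\]

The hypergraph $H'$ has no Berge-$T$ whose core vertices lie in pairwise distinct blocks. Otherwise we could represent the edges of $G$ by $G^+$, and the edge from $a\in A$ to a core vertex in the block $B$ by $B\cup\{a\}$. All these hyperedges are distinct and lie outside $H'$, so $H$ would contain a Berge-$(G\vee_A T)$ and hence a Berge-$F$.

Consider the following process. Start with $R=V$, and call a hyperedge of $H'$ \emph{live} while it has at least $\ell$ vertices in $R$. As long as some vertex of $R$ lies in fewer than $M+t$ live hyperedges, delete one such vertex from $R$.

Suppose that the process stops with $R\ne\emptyset$. By Lemma \ref{lem:local}, for every $v\in R$ and every set $W$ with $|W|\le ck$, at least $t$ hyperedges of $H'$ contain $v$ and meet $R\setminus W$. Taking $W=U$ shows that some vertex of $R$ lies in a block. We place the first vertex of $T$ there, and embed the rest of $T$ in $R$ one leaf at a time. To add a leaf at an embedded vertex $v$, let $W$ be the union of $U$ and the at most $t-1$ blocks used so far. Then $|W|\le ck$. Fewer than $t$ hyperedges have been used, so an unused hyperedge of $H'$ contains $v$ and a vertex of $R\setminus W$. That vertex lies in a new block, and we place the leaf there. In the end we obtain a Berge-$T$ in $H'$ with core vertices in distinct blocks, which is impossible.

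So every vertex is deleted. Count the pairs $(v,h)$ such that $v\in h$ and $h$ is live just before $v$ is deleted. Each vertex is in fewer than $M+t$ pairs, and each hyperedge of $H'$ is in exactly $k-\ell+1\ge k/k_0$ pairs. Thus $e(H')\le k_0(M+t)n/k$, and we may take $C=e(G)+2|A|+k_0(M+t)$.
\end{proof}

It remains to choose $G$, $A$ and $T$. Fix the family $\cF$. A \emph{forest extension} of a graph is obtained from it by finitely many steps, possibly none, each of which adds a new vertex with at most one neighbor. Call a graph \emph{safe} if all of its forest extensions are $\cF$-free. The following is immediate from the definition.

\begin{observation}\label{obs:safe}
Subgraphs and forest extensions of safe graphs are safe. The null graph is safe if and only if no member of $\cF$ is a forest.
\end{observation}

Let $G$ be a graph and $A\subseteq V(G)$. To \emph{attach a piece to $A$} means to add a connected graph $P$ on a nonempty set of new vertices, together with any set of edges, possibly empty, between $V(P)$ and $A$. The \emph{weight} of the piece is the total number of edges added, including those inside $P$. The pair $(G,A)$ is \emph{admissible} if every graph obtained from $G$ by attaching finitely many pieces to $A$, each of weight at most $|A|$, is safe.

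\begin{lemma}\label{lem:free}
If $(G,A)$ is admissible, then $H_k(n,G,A)$ is Berge-$\cF$-free whenever it is defined.
\end{lemma}

\begin{proof}
Suppose that $F\in\cF$ is placed in $H_k(n,G,A)$, with injection $\phi$. If $\phi(e)=B\cup\{a\}$ for a block $B$, then $e$ has one end in $B$ and the other in $B\cup A$. Only $|A|$ hyperedges meet $B$, so at most $|A|$ edges of $F$ do. Hence each component of the subgraph of $F$ induced on $V(F)\cap B$, together with its edges to $A$, is a piece of weight at most $|A|$. Let $J$ be obtained from $G$ by attaching all these pieces, over all blocks. Then $J$ is safe.

Every other edge of $F$ is mapped to a hyperedge of $G^+$. Such an edge either belongs to $G$ or has an end in $V(G^+)\setminus V(G)$. An end of the latter kind is not in $J$ and lies in just one hyperedge, so it has degree one in $F$. Therefore $F$ is contained in a forest extension of $J$, a contradiction.
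\end{proof}

We now come to the main lemma, which concerns graphs only. The use of a large star to gain one more vertex of high degree goes back to K\'aszonyi and Tuza \cite{KT}. The induction on the weight is what makes this step available for Berge copies.

\begin{lemma}\label{lem:key}
If no member of $\cF$ is a forest, then there are an admissible pair $(G,A)$ and a tree $T$ such that $G\vee_A T$ contains a member of $\cF$.
\end{lemma}

\begin{proof}
Suppose not. We first check that
\begin{equation}\label{eq:star}
G\vee_A K_{1,t}\text{ is safe for every admissible pair $(G,A)$ and every $t\ge1$.}
\end{equation}
A forest extension of $G\vee_A K_{1,t}$ adds trees, each of which either is a new component or hangs from a single old vertex. Let $T$ be the star together with the trees hanging from it, and let $G'$ be $G$ together with all the other trees. The extension is contained in $G'\vee_A T$. Attaching pieces to $A$ in $G'$ gives a forest extension of the graph obtained by attaching the same pieces in $G$, so $(G',A)$ is admissible. By our assumption $G'\vee_A T$ is $\cF$-free, which proves \eqref{eq:star}.

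Call a pair $(G,A)$ \emph{stable} if $G\vee_A\overline{K_t}$ is safe for every $t\ge1$. In particular, $G$ is then safe.

\begin{claim}
Let $w\ge0$. If $(G,A)$ is stable and $J$ is obtained from $G$ by attaching a piece of weight $w$ to $A$, then $(J,A)$ is stable.
\end{claim}

We use induction on $w$, so assume the claim for all stable pairs and all weights less than $w$. It suffices to prove, for every stable pair and every piece of weight $w$, that the resulting graph $J$ is safe. Indeed, $(G\vee_A\overline{K_t},A)$ is also a stable pair, and attaching the same piece there gives $J\vee_A\overline{K_t}$.

Order the vertices of the piece as $x_1,\dots,x_m$ so that each vertex after the first has an earlier neighbor. For $1\le i\le m$, let $X_i=\{x_1,\dots,x_i\}$, let $G_i=J-X_i$, and let $A_i$ be the set of vertices of $G_i$ that are adjacent in $J$ to a vertex of $X_i$. At least $i-1$ edges lie inside $X_i$, and at least $|A_i|$ edges leave it. All of these count toward the weight, so
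\begin{equation}\label{eq:weight}
|A_i|\le w-(i-1).
\end{equation}

We show that $(G_i,A_i)$ is stable for $i=m,m-1,\dots,1$. This holds for $i=m$, because $G_m=G$ and $A_m\subseteq A$. Suppose that it holds for some $i\ge2$. By \eqref{eq:weight} we have $|A_i|<w$. So if we start from $G_i$ and attach pieces of weight at most $|A_i|$ to $A_i$ one at a time, the induction hypothesis shows that the pair remains stable at every step. Hence $(G_i,A_i)$ is admissible, and by \eqref{eq:star} the graph $G_i\vee_{A_i}K_{1,t}$ is safe for every $t$.

Identify the center of the star with $x_i$. All neighbors of $x_i$ in $G_{i-1}$ belong to $A_i$, and each leaf of the star is adjacent to all of $A_i\cup\{x_i\}\supseteq A_{i-1}$. Therefore
\[
G_{i-1}\vee_{A_{i-1}}\overline{K_t}\ \subseteq\ G_i\vee_{A_i}K_{1,t},
\]
and $(G_{i-1},A_{i-1})$ is stable. We conclude that $(G_1,A_1)$ is stable. Since $J$ is isomorphic to $G_1\vee_{A_1}\overline{K_1}$, it is safe, and the claim follows.

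By Observation \ref{obs:safe}, the null graph and the empty set form a stable pair. Take any $F\in\cF$ and attach its components to the empty set, one piece at a time. By the claim, $(F,\emptyset)$ is stable. Thus $F$ is safe, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If some member of $\cF$ is a forest, let $T$ be a tree containing it, let $G$ be the null graph and let $A=\emptyset$. Then $H_k(n,G,A)$ has no hyperedges, so it is Berge-$\cF$-free. Otherwise take $G$, $A$ and $T$ from Lemma \ref{lem:key}, so that $H_k(n,G,A)$ is Berge-$\cF$-free by Lemma \ref{lem:free}. In both cases Lemma \ref{lem:extend} gives the theorem.
\end{proof}

\section{Berge saturation for forbidden hypergraphs}\label{sec:hyper}

In this section we prove Theorem \ref{thm:hyper}. For $r=2$ and a single graph it is \cite[Theorem 2.5]{EGMT}. Gerbner, Patk\'os, Tuza and Vizer \cite[Proposition 1.1]{GPTV} proved the bound $O(n^{r-1})$ for oversaturation, where the hypergraph need not be Berge-$F$-free, by padding a saturated $r$-uniform hypergraph with a fixed set of vertices. We also pad with a fixed set, but we take all cliques of order $k$ as hyperedges. Here a \emph{clique} of an $r$-uniform hypergraph is a vertex set all of whose $r$-subsets are edges.

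We therefore need a saturated hypergraph with few cliques. The greedy process below is Pikhurko's \cite{P}. We include the full argument, since we must count cliques as well as edges.

\begin{lemma}\label{lem:cliques}
Let $\cG$ be a family of $r$-uniform hypergraphs, each with at most $L$ vertices. For every $N\ge1$ there is a $\cG$-saturated $r$-uniform hypergraph on $N$ vertices that has at most $(2L)^jN^{r-1}$ cliques of order $j$, for every $j\ge r$.
\end{lemma}

\begin{proof}
For $A\subseteq\{1,\dots,N\}$ with $1\le|A|\le r$, let $E_A$ be the family of $r$-subsets of $\{1,\dots,N\}$ whose $|A|$ smallest elements form $A$. Start with no edges, and consider these sets $A$ in nondecreasing order of $\max A$. If adding all of $E_A$ keeps the hypergraph $\cG$-free, add it and call $A$ \emph{accepted}. Otherwise call $A$ \emph{rejected}. We also regard the empty set as rejected. Let $G$ be the final hypergraph. Since $E_A=\{A\}$ when $|A|=r$, the hypergraph $G$ is $\cG$-saturated, and no rejected $r$-set is an edge of $G$.

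We claim that if $A$ is rejected and $|A|<r$, then there are fewer than $L$ vertices $y$, larger than all elements of $A$, for which $A\cup\{y\}$ is accepted. Suppose that $Y$ is a set of $L$ such vertices. For every $B\subseteq Y$ of size $r-|A|$, the set $A\cup B$ belongs to $E_{A\cup\{\min B\}}$ and is an edge of $G$. If $A=\emptyset$, then $Y$ is a clique, so $G$ contains a member of $\cG$. If $A\ne\emptyset$, let $G_A$ be the hypergraph just before $A$ was considered. Then $G_A\cup E_A$ contains a member of $\cG$. Both $G_A$ and $E_A$ are invariant under permutations of the vertices larger than $\max A$, so there is such a copy whose vertices larger than $\max A$ all lie in $Y$. This copy is contained in $G$. Both cases are impossible, which proves the claim.

Now scan a clique $v_1<\dots<v_j$ from left to right, starting with $A=\emptyset$. If $A\cup\{v_i\}$ is rejected, call $i$ \emph{free} and add $v_i$ to $A$. Otherwise leave $A$ unchanged. The set $A$ is always a rejected subset of the clique, so it never reaches size $r$. Thus at most $r-1$ indices are free. There are at most $2^j$ choices for the set of free indices. Given this set and $v_1,\dots,v_{i-1}$, there are at most $N$ choices for $v_i$ if $i$ is free, and by the claim fewer than $L$ choices if it is not. The bound follows.
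\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyper}]
Let $n$ be large, let $s=k-r+2$, and fix a set $S$ of $s$ of the $n$ vertices. Let $\cG$ consist of the hypergraphs $F-X$ with $F\in\cF$ and $|X|\le s$, with their isolated vertices removed. By the assumption on vertex covers, each of them has an edge. Let $G$ be the $\cG$-saturated hypergraph given by Lemma \ref{lem:cliques} on the vertices outside $S$, and obtain $G^*$ by adding all $r$-sets that meet $S$.

The hypergraph $G^*$ is $\cF$-saturated. Indeed, deleting $S$ from a copy of $F\in\cF$ in $G^*$ would leave a member of $\cG$ in $G$. A missing edge of $G^*$ avoids $S$, so adding it to $G$ creates a member of $\cG$, arising from some $F-X$. We complete this to a copy of $F$ by placing $X$ in $S$ and the isolated vertices of $F-X$ on unused vertices.

Let $H$ be the $k$-uniform hypergraph of all cliques of order $k$ in $G^*$. The part of a hyperedge outside $S$ either has at most $r-1$ vertices or is a clique of $G$ of order between $r$ and $k$. Hence $e(H)=O(n^{r-1})$. Every $r$-subset of a hyperedge of $H$ is an edge of $G^*$, so $H$ is Berge-$\cF$-free.

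Let $K$ be a $k$-set that is not in $H$. It contains an $r$-set $e_0$ that is not in $G^*$, and $G^*+e_0$ contains a copy of some $F\in\cF$ using $e_0$. Put $\phi(e_0)=K$. Fix a $(k-r)$-subset $S_0$ of $S$ and a permutation $\pi$ of $S$ without fixed points. For each other edge $e$ of this copy, define a $k$-set $\phi(e)\supseteq e$ as follows.
\begin{enumerate}
\item If $e\cap S=\emptyset$, let $\phi(e)=e\cup S_0$.
\item If $e\cap S=\{x\}$, let $\phi(e)=e\cup(S\setminus\{\pi(x)\})$.
\item If $|e\cap S|\ge2$, choose $S_e$ with $e\cap S\subseteq S_e\subseteq S$ and $|S_e|=\max\{|e\cap S|,s-1\}$. If $S\subseteq e$, then $|e\cup S_e|=r<k$, and otherwise $|e\cup S_e|\le(r-2)+(s-1)<k$. Let $\phi(e)=e\cup S_e\cup Z_e$, where the sets $Z_e$ have the required positive sizes, are pairwise disjoint, and avoid $S\cup V(F)$.
\end{enumerate}
In the first case, $e$ is the only $r$-subset of $\phi(e)$ that avoids $S$. In the other two cases, $\phi(e)$ has at most $k-(s-1)=r-1$ vertices outside $S$. So all these sets are hyperedges of $H$.

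They are also distinct. A set of the third kind is identified by $Z_e$. Sets of the first two kinds have $r$ and $r-1$ vertices outside $S$, respectively, and within each kind $\phi(e)$ determines $e$. Thus $H+K$ contains a Berge-$F$, and $H$ is Berge-$\cF$-saturated.
\end{proof}

By \cite[Theorem 3.3]{EGMT}, if every edge of $F$ shares $r-1$ vertices with another edge, then $\sat_k(n,\Berge F)=\Omega(n^{r-1})$. So the exponent in Theorem \ref{thm:hyper} cannot be lowered. For example, the complete hypergraph $K_t^{(r)}$ has vertex cover number $t-r+1$, and we obtain $\sat_k(n,\Berge K_t^{(r)})=\Theta(n^{r-1})$ for $r<k\le t-2$. For $r\ge3$ and vertex cover number at most $k-r+2$, the conjecture of \cite{EGMT} remains open in general.

\end{document}
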